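# A criterion for Beauville structures in arbitrary finite $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for an arbitrary finite $p$-group to be a Beauville group. For $p\ge7$, a non-cyclic $2$-generator $p$-group fails to be Beauville exactly when all elements outside some two maximal subgroups have a common non-trivial power. For $p=2,3,5$ there are four further obstructions in total, and all of them occur. We also count the Beauville structures of every finite $p$-group, determine the Beauville dimension of every $2$-generator finite nilpotent group, and characterise the strongly real Beauville $p$-groups for odd $p$.

## 1. Introduction

For elements $x,y$ of a finite group $G$, let $\Sigma(x,y)$ be the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. An (unmixed) *Beauville structure* on $G\neq1$ consists of two generating pairs $(x_1,y_1)$, $(x_2,y_2)$ with $\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=1$. A group with such a structure is a *Beauville group*.

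### Previous results

Catanese [Ca] proved that the abelian Beauville groups are the groups $C_n\times C_n$ with $n>1$ and $\gcd(n,6)=1$. For $p$-groups, the most general known criterion is due to Fernández-Alcober and Gül.

**Theorem A** ([FG]). *Let $G$ be a $2$-generator finite $p$-group of exponent $p^e$. Suppose that $G$ is potent, or that $x^{p^{e-1}}=y^{p^{e-1}}\iff(xy^{-1})^{p^{e-1}}=1$ for all $x,y\in G$. Then $G$ is a Beauville group if and only if $p\ge5$ and $|G^{p^{e-1}}|\ge p^2$.*

Both implications fail for general $p$-groups [FG]. Outside these hypotheses, the problem has been solved family by family. The families treated include:

- quotients of the Nottingham group [FG];
- $p$-central quotients of free groups and free products [G1];
- metabelian thin groups [GGS];
- groups of maximal class that are metabelian or have a maximal subgroup of class at most $2$ [FGGS].

The difficulty of the general case is pointed out in [FGV]. To our knowledge, no criterion covering all $p$-groups was known for any prime.

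Beauville structures have been counted for abelian groups [GJT], and recently for metacyclic $p$-groups and $p$-groups of class $2$ [G4]. Strongly real structures have been studied in particular families of $p$-groups [Fa, G2, G3]. Carta and Fairbairn [CF] determined the Beauville dimension of $2$-generator abelian groups, of some further families, and of groups of order less than $1024$.

### New results

A cyclic group is never Beauville. Unless stated otherwise, $G$ therefore denotes a **non-cyclic $2$-generator finite $p$-group**.

Write $\Phi=\Phi(G)$, and let $M_0,\dots,M_p$ be the maximal subgroups of $G$. Following [FGGS], we call the sets $M_i^*=M_i\setminus\Phi$ *branches*. For $x\ne1$, let $\operatorname{soc}(x)$ be the subgroup of order $p$ of $\langle x\rangle$. The *colour* $c(x)$ is the conjugacy class of $\operatorname{soc}(x)$. The *palettes* of $G$ are the $p+1$ non-empty sets
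$$S_i=\{c(x):x\in M_i^*\}.$$

**Theorem 1.** *The group $G$ is a Beauville group if and only if none of the following holds. Here $A,B,C$ are distinct colours, and the order of the palettes is irrelevant.*

- **(O)** *At least $p-1$ of the palettes are equal to the same singleton $\{A\}$.*
- **(E5)** *$p=5$ and the palettes are $\{A\},\{A\},\{B\},\{B\},\{C\},\{C\}$.*
- **(E3a)** *$p=3$ and three of the palettes are $\{A\},\{B\},\{C\}$.*
- **(E3b)** *$p=3$ and the palettes are $\{A\},\{B\},\{A,C\},\{B,C\}$.*
- **(E2)** *$p=2$ and the palettes are $\{A,B\},\{B,C\},\{A,C\}$.*

*In particular, for $p\ge7$ the group $G$ is a Beauville group if and only if*
$$\bigcap_{x\in G\setminus(M_i\cup M_j)}\langle x\rangle=1\qquad\text{for all } i\ne j.\tag{1}$$

Condition (1) can be written in the form of Theorem A:
$$\bigl|\bigl\langle\, x^{o(x)/p}: x\notin M_i\cup M_j\,\bigr\rangle\bigr|\ge p^2\qquad\text{for all }i\ne j.$$
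Thus for $p\geq7$, once $G^{p^{e-1}}$ is replaced by these subgroups, no hypothesis on the power structure is needed. The condition involves neither products of generators nor conjugacy.

The next theorem shows that no case of Theorem 1 can be omitted.

**Theorem 2.** *For every prime $p$, every family of $p+1$ non-empty finite sets is, up to renaming its elements, the family of palettes of infinitely many metabelian $p$-groups.*

Let $w_i(A)$ be the proportion of elements of $M_i^*$ that have colour $A$. For a set $T$ of colours, put
$$W(T)=\sum w_i(A_1)\,w_j(A_2)\,w_k(A_3).$$
The sum runs over ordered triples $(i,j,k)$ of distinct indices and ordered triples of colours with $\{A_1,A_2,A_3\}=T$.

**Theorem 3.** *The number of Beauville structures $(x_1,y_1,x_2,y_2)$ on $G$ is*
$$(p-1)^2\,|\Phi|^4\sum_{(T,T'):\;T\cap T'=\varnothing}W(T)\,W(T').$$

The *Beauville dimension* $b(G)$, in the sense of [CF], is the least number of generating pairs whose sets $\Sigma$ have trivial intersection. If there is no such number, we put $b(G)=\infty$; the value $1$ is used for this case in [CF].

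**Theorem 4.** *We have $b(G)=\infty$ if and only if (O) holds. Otherwise $b(G)\le3$, except when $p=3$ and the palettes are four distinct singletons, in which case $b(G)=4$.*

*The Beauville dimension of a non-trivial $2$-generator finite nilpotent group is the maximum of the dimensions of its non-trivial Sylow subgroups. It therefore lies in $\{2,3,4,\infty\}$.*

Theorems 1 and 4 together determine $b(G)$. With Theorem 2, they give infinitely many $2$-groups and $5$-groups of dimension $3$. By contrast, every group of dimension $3$ in the tables of [CF] has order divisible by $3$.

A Beauville structure is *strongly real* if there are $\varphi\in\operatorname{Aut}(G)$ and $g_1,g_2\in G$ such that $g_i\varphi(x_i)g_i^{-1}=x_i^{-1}$ and $g_i\varphi(y_i)g_i^{-1}=y_i^{-1}$ for $i=1,2$.

**Theorem 5.** *Let $p$ be odd. Then $G$ has a strongly real Beauville structure if and only if $G$ has an automorphism $\theta$ of order $2$ inverting $G/\Phi$, and the sets*
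$$S_i^\theta=\{c(x):x\in M_i^*,\ \theta(x)=x^{-1}\}$$
*satisfy none of (O), (E5), (E3a), (E3b). The last condition does not depend on the choice of $\theta$.*

Section 7 gives explicit applications. For $p\geq 5$ we treat all groups with cyclic centre, and we remove the extra hypotheses from the classification in [FGGS]. For odd $p$ we extend the conclusion of Theorem A, unchanged, from potent groups to PF-groups.

All the criteria rest on one fact: the colours of $x$, $y$ and $xy$ can be prescribed independently.

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

## 2. Products of generators

Two elements generate $G$ exactly when they lie in different branches. Their product then lies in a third branch. For a generating pair, put
$$T(x,y)=\{c(x),c(y),c(xy)\}.$$
The set $\Sigma(x,y)$ is closed under powers. It contains a subgroup of order $p$ exactly when the class of that subgroup lies in $T(x,y)$. Hence, for any generating pairs,
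$$\bigcap_m\Sigma(x_m,y_m)=1\iff\bigcap_m T(x_m,y_m)=\varnothing.\tag{2}$$

The following lemma is a counting version of the standard argument that bounds the commutator width of a nilpotent group (see [Se, §1.2]).

**Lemma 2.1.** *If $G=\langle x,y\rangle$, then the map $G\times G\to xyG'$ given by $(g,h)\mapsto x^gy^h$ is surjective, and all its fibres have the same size.*

*Proof.* We use induction on the class $m$ of $G$. The case $m=1$ is trivial. Let $m\ge2$, and put $L=\gamma_{m-1}(G)$ and $N=\gamma_m(G)$.

Since $N$ is central, the commutator map $G\times L\to N$ is multiplicative in each variable. As $x$ and $y$ generate $G$, it follows that
$$L\times L\to N,\qquad(s,t)\mapsto[x,s][y,t]\tag{3}$$
is a surjective homomorphism. It also follows that $[x^g,s]=[x,s]$ and $[y^h,t]=[y,t]$. Hence
$$x^{gs}=x^g[x,s],\qquad y^{ht}=y^h[y,t]\qquad(g,h\in G,\ s,t\in L).\tag{4}$$

Let $r(w)$ be the size of the fibre over $w\in xyG'$. Given $n\in N$, write $n=[x,s][y,t]$. By (4), the permutation $(g,h)\mapsto(gs,ht)$ maps the fibre over $w$ onto the fibre over $wn$. So $r$ is constant on cosets of $N$.

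By the induction hypothesis for $G/N$, the sum $\sum_{n\in N}r(wn)$ does not depend on $w$. Therefore $r$ is constant, and in particular positive. ∎

**Proposition 2.2.** *Let $i\ne j$. Let $X\subseteq M_i^*$ and $Y\subseteq M_j^*$ be non-empty sets that are closed under conjugation and under powers with exponent prime to $p$. Then every $z\in G\setminus(M_i\cup M_j)$ has exactly*
$$\frac{|X|\,|Y|}{(p-1)^2\,|\Phi|}$$
*factorisations $z=xy$ with $x\in X$ and $y\in Y$.*

*Proof.* Let $p^e=\exp G$ and $D=G\setminus(M_i\cup M_j)$. Then $|D|=(p-1)^2|\Phi|$.

Fix $x\in X$ and $y\in Y$. The map
$$(\mathbb Z/p^e)^2\to G/G',\qquad(a,b)\mapsto x^ay^bG'$$
is a surjective homomorphism. The coset $x^ay^bG'$ lies in $D$ exactly when $a$ and $b$ are both units. So if $a,b$ are independent uniformly random units, then $x^ay^bG'$ is uniformly distributed among the cosets of $G'$ in $D$.

For units $a,b$, the elements $x^a,y^b$ generate $G$. Choose also $g,h\in G$ uniformly and independently. By Lemma 2.1, the product $(x^a)^g(y^b)^h$ is uniformly distributed on $D$.

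Now let $(x,y)$ itself be uniformly distributed on $X\times Y$, independently of $a,b,g,h$. For fixed $a,b,g,h$, the map $(x,y)\mapsto((x^a)^g,(y^b)^h)$ permutes $X\times Y$. Hence $xy$ has the same distribution as $(x^a)^g(y^b)^h$, which is uniform on $D$. ∎

Let $S_0,\dots,S_p$ be any family of non-empty sets. A *selection* is a set $\{A_1,A_2,A_3\}$ with $A_1\in S_i$, $A_2\in S_j$ and $A_3\in S_k$ for three distinct indices $i,j,k$. The elements $A_1,A_2,A_3$ need not be distinct.

**Corollary 2.3.** *The sets $T(x,y)$, for generating pairs $(x,y)$ of $G$, are exactly the selections of the palettes. More precisely, let $i,j,k$ be distinct. The number of pairs $(x,y)$ such that $x,y,xy$ lie in $M_i^*,M_j^*,M_k^*$ and have colours $A_1,A_2,A_3$, respectively, is*
$$(p-1)\,|\Phi|^2\,w_i(A_1)\,w_j(A_2)\,w_k(A_3).$$

*Proof.* The set of elements of colour $A$ in $M_i^*$ has size $(p-1)|\Phi|\,w_i(A)$. It is closed under conjugation and under powers with exponent prime to $p$. Apply Proposition 2.2 and sum over the elements $z\in M_k^*$ of colour $A_3$. ∎

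**Proof of Theorem 3.** By Corollary 2.3, exactly $(p-1)|\Phi|^2W(T)$ generating pairs satisfy $T(x,y)=T$. Now apply (2). ∎

If the palettes are distinct singletons, the formula becomes
$$|\Phi|^4(p+1)p(p-1)^3(p-2)(p-3)(p-4).$$
This is the value obtained in [G4, Theorem 3.3] for metacyclic Beauville $p$-groups and for those of class $2$.

**Lemma 2.4.** *A colour that lies in $S_i\cap S_j$ for some $i\ne j$ consists of a single central subgroup.*

*Proof.* Branches are closed under conjugation, so there are $x\in M_i^*$ and $y\in M_j^*$ of this colour with $\operatorname{soc}(x)=\operatorname{soc}(y)$. This subgroup is centralised by $\langle x,y\rangle=G$. ∎

## 3. Proof of the criterion

**Lemma 3.1.** *Let $p$ be a prime. A family $S_0,\dots,S_p$ of non-empty finite sets has two disjoint selections if and only if it satisfies none of (O), (E5), (E3a), (E3b), (E2).*

*Proof.* We call the elements of the sets colours.

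Under (O), every selection contains $A$. In each of the other four cases, every selection contains at least two of $A,B,C$. So in all five cases any two selections meet.

Conversely, suppose that none of the five conditions holds. Since (O) fails, for each colour $A$ at least three of the sets differ from $\{A\}$. Therefore
$$\text{for every colour } A \text{, some selection does not contain } A.\tag{5}$$
If $A$ lies in three of the sets, then $\{A\}$ is a selection, and (5) finishes the proof. So we may assume that **every colour lies in at most two of the sets**.

*The case $p\ge5$.* Choose $A_i\in S_i$ for each $i$. The non-empty fibres of the map $i\mapsto A_i$ have size $1$ or $2$. It suffices to divide them into two collections, each covering at least three indices.

Suppose that some fibre has size $1$. Then some union of fibres has size exactly $3$. Its complement has size $p-2\ge3$, as required.

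Suppose that all fibres have size $2$. If $p\ge7$, take two fibres as one collection and the remaining fibres as the other. If $p=5$, the chosen colours are $A,A,B,B,C,C$. Since (E5) fails, some $S_i$ has a second element. Changing $A_i$ to that element leaves a fibre of size $1$, and the previous paragraph applies.

For $p\le3$ it suffices to divide the colours into two parts, each meeting at least three of the sets. We use the following observation.

> $(*)$ Given three sets, each of size at least $2$, the colours can be divided into two parts that both meet all three sets, unless the sets are $\{A,B\},\{B,C\},\{A,C\}$ for distinct $A,B,C$.

To prove $(*)$, choose a $2$-element subset of each set and regard it as an edge. A graph with at most three edges is bipartite unless its edges form a triangle. If they form a triangle and one of the sets has more than two elements, choose a different edge in that set. This destroys the triangle.

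*The case $p=2$.* Since (O) fails, each of the three sets has at least two elements. Since (E2) fails, $(*)$ gives the required division.

*The case $p=3$.* Since (O) and (E3a) fail, at most two of the sets are singletons, and no two are the same singleton.

Suppose that there are two singletons, say $S_0=\{A\}$ and $S_1=\{B\}$. Apply $(*)$ to $\{A,B\},S_2,S_3$. The exception in $(*)$ is (E3b), which is excluded. Each of the resulting parts meets $S_2$, $S_3$ and one of $S_0,S_1$.

Otherwise we may assume that $S_1,S_2,S_3$ all have size at least $2$. By $(*)$ we are done unless these sets are $\{A,B\},\{B,C\},\{A,C\}$. In that case take $D\in S_0$. No colour lies in three sets, so $D\notin\{A,B,C\}$. Then $\{A,D\}$ and $\{B,C\}$ are disjoint selections. ∎

**Proof of Theorem 1.** By (2) and Corollary 2.3, the group $G$ is Beauville exactly when its palettes have two disjoint selections. Lemma 3.1 gives the first assertion.

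It remains to show that, for odd $p$, condition (O) is the negation of (1). Suppose that $S_k=\{A\}$ for all $k\ne i,j$. Since $p-1\ge2$, Lemma 2.4 shows that $A$ consists of one subgroup. That subgroup lies in $\langle x\rangle$ for every $x\notin M_i\cup M_j$.

Conversely, a non-trivial intersection in (1) contains a subgroup of order $p$. This subgroup equals $\operatorname{soc}(x)$ for every $x\notin M_i\cup M_j$, so (O) holds. ∎

## 4. The Beauville dimension

**Proof of Theorem 4.** By (2) and Corollary 2.3, $b(G)$ is the least number of selections with empty intersection. Under (O) every selection contains $A$, so $b(G)=\infty$.

Suppose that (O) fails, and let $T$ be a selection. By (5), for each $A\in T$ there is a selection that avoids $A$. Hence $b(G)\le|T|+1\le4$.

If two palettes meet, there is a selection with $|T|\le2$, and so $b(G)\le3$. Suppose that the palettes are pairwise disjoint and that $b(G)>2$. By Theorem 1, we have $p=3$ and the palettes are $\{A\},\{B\},\{C\},S_3$. There are two cases.

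- If $S_3$ contains distinct colours $D$ and $E$, then the selections $\{A,B,D\}$, $\{B,C,E\}$ and $\{A,C,E\}$ have empty intersection. So $b(G)=3$.
- If $S_3$ is a singleton, then the selections are the $3$-element subsets of a $4$-element set. So $b(G)=4$.

In a finite nilpotent group, a generating pair is the same as an independent choice of a generating pair in each Sylow subgroup. The $p$-elements of $\Sigma(x,y)$ form the set $\Sigma(x_p,y_p)$, where $x_p,y_p$ are the $p$-parts of $x,y$. So an intersection of sets $\Sigma$ is trivial exactly when it is trivial in every Sylow subgroup. Since pairs may be repeated, the dimension is the maximum of the dimensions of the non-trivial Sylow subgroups. A non-trivial cyclic Sylow subgroup has dimension $\infty$. ∎

## 5. Every family of palettes occurs

Our building block is a finite quotient of the group $P_k$ of [FG]. The construction forces a power of every element outside $\Phi$ into the centre. Groups with a property of this kind were used, for a different purpose, by Malestein and Putman [MP].

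**Proof of Theorem 2.** Let $S_0,\dots,S_p$ be non-empty finite sets. Choose $k\ge1$ with $p^{k-1}\ge\max_i|S_i|$. Put $n=p^k$, and let $q\ge n$ be any power of $p$.

*Step 1: the building block.* Let $\zeta$ be a primitive $n$-th root of unity, and put $R=\mathbb Z[\zeta]$ and $\pi=\zeta-1$. Then $R/\pi R=\mathbb F_p$; write $\bar r$ for the residue of $r$. Define the finite metabelian $p$-group
$$H=(R/q\pi R)\rtimes\mathbb Z/n,\qquad(r,a)(r',a')=(r+\zeta^ar',\,a+a').$$
The element $z=(q,0)$ is central of order $p$. The map $(r,a)\mapsto(\bar r,a)$ is a homomorphism $H\to\mathbb F_p\times\mathbb Z/n$ that kills $z$.

If $a\ne0$, then $\sum_{j=0}^{n-1}\zeta^{aj}=0$, and so $(r,a)^n=1$. Consequently
$$(r,a)^q=\begin{cases}1&\text{if }a\ne0,\\ z^{\bar r}&\text{if }a=0.\end{cases}\tag{6}$$

*Step 2: one homomorphism for each cyclic subgroup.* Let $F$ be the free group of rank $2$, and let $v\colon F\to(\mathbb Z/n)^2$ be abelianisation modulo $n$. Let $\mathcal P$ be the set of cyclic subgroups of order $n$ in $(\mathbb Z/n)^2$.

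For each $L\in\mathcal P$, choose a homomorphism $\alpha_L\colon(\mathbb Z/n)^2\to\mathbb Z/n$ with kernel $L$. Choose also a homomorphism $\beta_L\colon(\mathbb Z/n)^2\to\mathbb F_p$ that is non-zero on $L$. Since $F$ is free, the map $(\beta_L\circ v,\ \alpha_L\circ v)$ lifts to a homomorphism $\psi_L\colon F\to H$.

If $x\in F\setminus F'F^p$, then $v(x)$ generates a member $L(x)$ of $\mathcal P$ and lies in no other member. By (6),
$$\psi_L(x)^q=1\ \text{ for }L\ne L(x),\qquad\langle\psi_{L(x)}(x)^q\rangle=\langle z\rangle.\tag{7}$$

*Step 3: identifying central subgroups.* Let $\ell_0,\dots,\ell_p$ be the lines of $\mathbb F_p^2$. Each of them is the reduction modulo $p$ of exactly $p^{k-1}$ members of $\mathcal P$. Choose a map $\kappa\colon\mathcal P\to\bigcup_iS_i$ that sends the members above $\ell_i$ onto $S_i$, for every $i$.

In the direct product $H^{\mathcal P}$, let $z_L$ be the copy of $z$ in the factor $L$. Define the central subgroup
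$$K=\langle z_Lz_{L'}^{-1}:\kappa(L)=\kappa(L')\rangle.$$
Modulo $K$, the element $z_L$ depends only on $A=\kappa(L)$; call it $z_A$. The elements $z_A$ form a basis of a central elementary abelian subgroup of $H^{\mathcal P}/K$.

Let $G$ be the image of $F$ in $H^{\mathcal P}/K$ under $(\psi_L)_{L\in\mathcal P}$. For any $L$, the map
$$(\beta_L\circ v,\ \alpha_L\circ v\bmod p)\colon F\to\mathbb F_p^2$$
is surjective and factors through $G$. So $G$ is a non-cyclic $2$-generator metabelian $p$-group, and $G/\Phi=F/F'F^p$. Its branches correspond to the lines $\ell_i$.

By (7), the image in $G$ of an element $x\in F\setminus F'F^p$ has order $pq$, and its $q$-th power generates $\langle z_{\kappa(L(x))}\rangle$. The subgroups $\langle z_A\rangle$ are central and distinct, so they represent distinct colours. Hence the $i$-th palette of $G$ is $S_i$, with each $A$ renamed as the class of $\langle z_A\rangle$.

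Different values of $q$ give non-isomorphic groups. ∎

## 6. Strongly real structures

In this section $p$ is odd. Let $\theta$ be an automorphism of $G$ of order $2$ that inverts $G/\Phi$. Put
$$G^+=\{g:\theta(g)=g\},\qquad G^-=\{g:\theta(g)=g^{-1}\}.$$
We need two standard facts.

**(F1)** Let $N$ be a $\theta$-invariant normal subgroup. Every coset of $N$ fixed by $\theta$ meets $G^+$, and every coset inverted by $\theta$ meets $G^-$. Indeed, the coset has odd size, so the involution $g\mapsto\theta(g)$, or $g\mapsto\theta(g)^{-1}$ respectively, has a fixed point on it. In particular, the sets $S_i^\theta$ are non-empty.

**(F2)** The automorphism $\theta$ acts on $\gamma_j(G)/\gamma_{j+1}(G)$ as the power map with exponent $(-1)^j$. Indeed, $G/G'$ is the direct product of its fixed and inverted subgroups. The fixed subgroup lies in $\Phi/G'$, so the inverted subgroup is all of $G/G'$. The general case follows from the multilinearity of commutators.

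Every $y\in G$ has a unique square root $y^{1/2}$, which is a power of $y$. Put
$$x\circ y=y^{1/2}xy^{1/2}.$$
This element is conjugate to $xy$, and it lies in $G^-$ whenever $x$ and $y$ do. (Symmetric words are also used in [G2] to produce inverted elements.)

**Lemma 6.1.** *Suppose that $x,y\in G^-$ generate $G$, and let $w\in G^-\cap xyG'$. Then $w=x^g\circ y^h$ for some $g,h\in G^+$.*

*Proof.* We use induction on the class $m$. The case $m=1$ is trivial. Let $m\ge2$, $L=\gamma_{m-1}(G)$ and $N=\gamma_m(G)$.

By induction and (F1), there are $g,h\in G^+$ and $n\in N$ with $w=(x^g\circ y^h)\,n$. Both $w$ and $x^g\circ y^h$ lie in $G^-$, and $n$ is central. Therefore $\theta(n)=n^{-1}$.

If $m$ is even, then (F2) gives $\theta(n)=n$, and so $n=1$.

If $m$ is odd, use (3) to write $n=[x,s][y,t]$ with $s,t\in L$. By (F2), $\theta$ acts trivially on $L/N$. By (F1), we may multiply $s$ and $t$ by elements of the central subgroup $N$ so that $s,t\in G^+$. Then (4) gives
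$$x^{gs}\circ y^{ht}=(x^g\circ y^h)[x,s][y,t]=w.\qquad∎$$

**Proof of Theorem 5.** We first show that the sets $T(x,y)$, for generating pairs with $x,y\in G^-$, are exactly the selections of $S_0^\theta,\dots,S_p^\theta$.

Each such set is a selection, because $xy$ is conjugate to $x\circ y\in G^-$. Conversely, let $x,y,z\in G^-$ lie in three distinct branches. Then $z\in x^ay^bG'$ for some $a,b$ prime to $p$. By Lemma 6.1, we have $z=(x^a)^g\circ(y^b)^h$ with $g,h\in G^+$. The generators $(x^a)^g$ and $(y^b)^h$ lie in $G^-$, and their set $T$ is $\{c(x),c(y),c(z)\}$.

By Lemma 3.1, the sets $S_i^\theta$ therefore avoid the listed patterns exactly when $G$ has a Beauville structure whose four generators are inverted by $\theta$. Such a structure is strongly real.

Conversely, take a strongly real structure. For $i=1,2$, the automorphism $\theta_i\colon u\mapsto g_i\varphi(u)g_i^{-1}$ inverts $x_i$ and $y_i$. So it has order $2$ and inverts $G/\Phi$. Both $\theta_1$ and $\theta_2$ generate Sylow $2$-subgroups of $\langle\theta_1\rangle\operatorname{Inn}(G)$, so they are conjugate by an inner automorphism. After replacing $(x_2,y_2)$ by a conjugate pair, all four generators are inverted by $\theta_1$. This proves the equivalence.

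Finally, the automorphisms acting trivially on $G/\Phi$ form a normal $p$-subgroup of $\operatorname{Aut}(G)$. By Sylow's theorem, any two choices of $\theta$ are conjugate under this subgroup. Their families $S_i^\theta$ thus differ only by a renaming of colours. ∎

## 7. Applications

**Corollary 7.1.** *Let $p\ge5$.*

1. *Suppose that four elements from four distinct branches generate cyclic subgroups with pairwise trivial intersections. Then $G$ is a Beauville group.*
2. *Suppose that $Z(G)$ is cyclic. Then $G$ is a Beauville group if and only if at least three branches contain an element $x$ with $\langle x\rangle\cap Z(G)=1$.*

*Proof.* (1) By Lemma 2.4, the four elements have distinct colours. This excludes (E5). For any colour $A$, at least three of the four corresponding palettes differ from $\{A\}$. This excludes (O).

(2) By Lemma 2.4, the colours named in (O) and (E5) are central. There is only one central subgroup $Z$ of order $p$. So (E5) is impossible, and (O) says that at most two branches contain an element $x$ with $\operatorname{soc}(x)\ne Z$. ∎

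### Groups of maximal class

Let $G$ have maximal class and order $p^n$, where $p\geq5$ and $n\ge p+2$. Put $G_i=\gamma_i(G)$ for $i\ge2$, and $G_1=C_G(G_2/G_4)$. We use the following results of Blackburn (see [Hu, III.14] and [FGGS, §2]).

- The centre $Z(G)=G_{n-1}$ has order $p$.
- In any branch other than $G_1\setminus G_2$, all elements have the same order, and their $p$-th powers lie in $Z(G)$.
- If $x\in G_i\setminus G_{i+1}$ with $i\geq1$, then $x^p\in G_{i+p-1}\setminus G_{i+p}$ when $i\le n-p$, and $x^p=1$ when $i>n-p$.

Let $\mu$ be the number of branches other than $G_1\setminus G_2$ whose elements have order $p$.

**Corollary 7.2.** *Such a group $G$ is Beauville if and only if either $\mu\ge3$, or $\mu=2$ and $n\not\equiv2\pmod{p-1}$.*

*Proof.* An element $x\notin G_1$ satisfies $\langle x\rangle\cap Z(G)=1$ exactly when it has order $p$. For $x\in G_1\setminus G_2$, each non-trivial power $x^{p^j}$ lies in $G_{1+j(p-1)}\setminus G_{2+j(p-1)}$. So $Z(G)\le\langle x\rangle$ exactly when $n\equiv2\pmod{p-1}$. Apply Corollary 7.1(2). ∎

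In [FGGS] this was obtained under the assumption that $G$ is metabelian or has a maximal subgroup of class at most $2$.

For groups of maximal class with $p\ge5$ and $3\le n\le p+1$, all $p$-th powers are central. By Corollary 7.1(2), such a group is Beauville exactly when at least three branches contain elements of order $p$.

### PF-groups

Let $p$ be odd. A normal subgroup $N$ of $G$ is *PF-embedded* if there is a chain of normal subgroups $N=N_1\ge N_2\ge\cdots$ that reaches $1$ and satisfies
$$[N_i,G]\le N_{i+1},\qquad[N_i,{}_{p-1}G]\le N_{i+1}^p.$$
Such a chain is a *potent filtration*. The group $G$ is a *PF-group* if it is PF-embedded in itself. This class contains the potent groups and all finite quotients of saturable pro-$p$ groups [FGJ, GK].

We use the following result of [FGJ, Proposition 3.2 and Theorem 3.4], in the form given in [GK, Lemma 2.1]. If $N$ is PF-embedded, then so are $N^p$ and $[N,G]$; moreover $[N^p,G]=[N,G]^p$ and $N^p=\{x^p:x\in N\}$. By iteration,
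$$(N^{p^i})^{p^j}=N^{p^{i+j}},\qquad[N^{p^j},G]=[N,G]^{p^j},\qquad[N,{}_{j(p-1)}G]\le N^{p^j}.\tag{8}$$

We also use the Hall–Petrescu congruence [Hu, III.9.4]. For $H=\langle x,y\rangle$ and $q=p^k$, it gives
$$(xy)^q\equiv x^qy^q\pmod{\gamma_2(H)^q\prod_{j=1}^k\gamma_{p^j}(H)^{p^{k-j}}}.\tag{9}$$

**Theorem 7.3.** *Let $p$ be odd, and let $G$ be a $2$-generator PF-group of exponent $p^e$. Then $G$ is a Beauville group if and only if $p\ge5$ and $|G^{p^{e-1}}|\ge p^2$.*

*Proof.* We may assume that $G$ is not cyclic. Put $q=p^{e-1}$ and $K=G^q\neq1$.

Let $N$ be PF-embedded, let $u\in N$ and $x\in G$, and put $H=\langle x,u\rangle$. Then $\gamma_2(H)\le N$. By (8), we also have $\gamma_{p^j}(H)\le[N,{}_{p^j-1}G]\le N^{p^j}$. So (9) gives
$$(xu)^q\equiv x^q\pmod{N^q}.$$
Taking $N=G^p$ shows that $x^q$ depends only on the coset $xG^p$. Taking $N=G'$ and $x\in G^p$ shows that
$$\Phi^q\le(G')^q=[K,G].$$

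In a potent filtration of $G$, let $N_i$ be the last term not contained in $\Phi$, and put $N=N_{i+1}\le\Phi$. Modulo $[N_i,G]$, one member of a generating pair is central. Hence $G'=[N_i,G]$, and so $\gamma_p(G)\le N^p$. Applying (8) to $N^p$ gives $\gamma_{p^j}(G)\le N^{p^j}$ for all $j\ge1$.

For arbitrary $x,y\in G$, the modulus in (9) therefore lies in $\Phi^q$. We obtain a surjective homomorphism
$$\rho\colon G/\Phi\to K/[K,G]\ne1,\qquad x\Phi\mapsto x^q[K,G].$$
Call a branch *good* if $\rho$ is non-trivial on it. At least $p$ branches are good. If $x$ lies in a good branch, then $\operatorname{soc}(x)=\langle x^q\rangle$.

If $|K|=p$, the good branches all have the same singleton palette. So (O) holds and $G$ is not Beauville.

If $p=3$, then $G/G^3$ is a $2$-generator group of exponent $3$. It is therefore $C_3\times C_3$ or extraspecial of order $27$. In either case, for $x\notin\Phi$, every element of $x\Phi$ is conjugate to $x$ modulo $G^3$. So each good branch has a singleton palette. Then (O) or (E3a) holds, and $G$ is not Beauville.

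Finally, let $p\ge5$ and $|K|\ge p^2$. If $\rho$ is injective, then elements of different branches have different colours. Otherwise $|K:[K,G]|=p$, and for $x$ in a good branch the normal closure of $x^q$ is $K$. As $|K|>p$, the subgroup $\langle x^q\rangle$ is not central. By Lemma 2.4, elements of different good branches again have different colours. In both cases Corollary 7.1(1) shows that $G$ is Beauville. ∎
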